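\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{theorem}
{\theorembodyfont{\slshape}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}{Proposition}
  \newtheorem{lemma}{Lemma}
  \newtheorem{corollary}{Corollary}
}
\newenvironment{pf}[1][Proof]{\smallskip\noindent{\em #1. }}{\hfill$\Box$\medskip}

\newcommand\R{{\mathbb{R}}}
\newcommand\N{{\mathbb{N}}}
\renewcommand\P{{\mathbb{P}}}
\renewcommand\S{{\mathbb{S}}}
\renewcommand\L{{\mathbb{L}}}
\newcommand\FF{{\mathfrak{F}}}
\newcommand\A{{\mathcal{A}}}
\newcommand\X{{\mathcal{X}}}
\renewcommand\O{{\mathcal{O}}}
\newcommand\dv{\operatorname{div}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\fp{\operatorname{f.p.}}

\title{Complete far-field asymptotics of self-similar solutions\\ of the Navier--Stokes equations\footnote{
{\it Keywords:\/} self-similar profiles, large data, asymptotic expansions, finite parts,
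multipoles, logarithmic terms, Oseen kernel.\hfill\break
{\it 2020 Mathematics subject classification:\/} 76D05, 35Q30, 35C20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider forward self-similar Navier--Stokes flows in $\R^d$, $d\ge2$, of arbitrary size.
We prove that a profile $U\in L^p$, $d<p<\infty$, has an expansion at infinity with error
$\O(|x|^{-1-s})$, $s>0$ not an integer, if and only if its initial datum is of class $C^s$ on the sphere.
For smooth data we compute the expansion to all orders and find the optimal power of $\log|x|$ at each order.
Two profiles with the same smooth datum differ either by a harmonic multipole, to leading order,
or by a function with Gaussian decay.
\end{abstract}

\section{Introduction}

This paper deals with the behavior for $|x|\to\infty$ of the solutions of
\begin{equation}
\label{leray}
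\begin{cases}
-\frac12U-\frac12(x\cdot\nabla)U-\Delta U+\dv(U\otimes U)+\nabla P=0\\
\dv U=0,
\end{cases}
\qquad x\in\R^d,\quad d\ge2.
\end{equation}
This system expresses that $u(x,t)=t^{-1/2}U(x/\sqrt t)$ is a Navier--Stokes flow.
The initial datum $a$ of such a flow is homogeneous of degree $-1$.

For small $a$, solutions were constructed by Giga and Miyakawa \cite{GM} and by Cannone, Meyer and Planchon \cite{CMP,CP}.
Brandolese \cite{Bra} found the first terms of their far-field asymptotics.
His formulae, recalled in Theorem~\ref{thB} below, have an error $\O(|x|^{-3})$ if $d=2$
and $\O(|x|^{-5}\log|x|)$ if $d\ge3$.
He observed that his method could in principle be continued to higher orders.

Large solutions are now available in every dimension.
They are due to Jia and \v Sver\'ak \cite{JS} for $d=3$ (see also \cite{Tsai,KT}),
to Albritton, Guillod, Korobkov and Ren \cite{AGKR} and Gui, Liu and Xie \cite{GLX} for $d=2$,
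to Lai, Miao and Zheng \cite{LMZ26} for $d=4$, and to Lai, Zhang and Zheng \cite{LZZ} for $d\ge5$.
What is known of their far field consists of upper bounds.
For regular data one has $U-e^\Delta a=\O(|x|^{-3})$, with an extra logarithm when $d=2$;
see \cite{JS,LMZ21,BP1,GLX,LMZ26,LZZ}.
Bradshaw and Phelps \cite{BP1} approximate three-dimensional solutions by Picard iterates up to $\O(|x|^{-4})$.
The profile built in \cite{LZZ} agrees up to $\O(|x|^{-d-1})$ with the flow issued from a truncated datum.
Both estimates stop at the decay rate $|x|^{-d-1}$ of the kernel of the nonlinear term.
At that order the far field begins to involve the values of $U$ in the whole space.

Spatial expansions have also been studied for flows that are not self-similar.
We mention \cite{BV,CQX}, and the work of McOwen and Topalov \cite{MT}, who show that
expansions in powers and logarithms are propagated, locally in time, from regular data.
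A homogeneous datum is singular at the origin, and is not covered by that theory.

Our purpose is to give the whole expansion of $U$, without any smallness assumption and
regardless of how $U$ was constructed.
We determine how much regularity of $a$ each order requires, and which logarithms occur.
We also show to what extent the expansion determines the solution.

\section{Main results and methods}

\subsection{Notations and functional spaces}

Let $E$ be the fundamental solution of $-\Delta$, and $\P$ the Leray projector.
As in \cite{Bra}, we put $\FF_{j;h,k}=\partial_j\partial_h\partial_kE$ and
$(\FF:A)_j=\sum_{h,k}\FF_{j;h,k}A_{h,k}$ for a matrix $A$.
Thus $\P\dv(A\delta)=\FF:A$ outside the origin.
We write $\S=\S^{d-1}$ and $\langle x\rangle=1+|x|$. The space $L^\infty_\vartheta$ has the norm
$\|\langle x\rangle^\vartheta f\|_\infty$.

By a \emph{profile\/} we mean a distributional solution $U$ of \eqref{leray} that belongs to $L^p(\R^d)$
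for some $p\in(d,\infty)$.
We will see that every profile is smooth and bounded, and that it has a \emph{datum\/}
$a=\lim_{t\to0}u(t)$, which is a divergence-free distribution, homogeneous of degree $-1$.
(The value $p=\infty$ has to be excluded: nonzero constants solve \eqref{leray} and have no datum.)
We say that $a$ is bounded, $C^s$ or smooth when it is so on $\S$.
By the works quoted above, every smooth datum has at least one profile.

A \emph{term of order\/} $n$ is a function of the form
$$
f(x)=|x|^{-n}\sum_{l=0}^{L}f_l(x/|x|)\log^l|x|,\qquad f_l\in L^\infty(\S).
$$
Its \emph{degree\/} $\deg f$ is the largest $l$ with $f_l\ne0$.
Let $\sigma>1$, $\sigma\notin\N$. A bounded function $V$ has an \emph{expansion of order\/} $\sigma$ if
$$
V(x)=\sum_{1\le n<\sigma}V_n(x)+\O(|x|^{-\sigma}),\qquad\hbox{as $|x|\to\infty$},
$$
where $V_n$ is a term of order $n$. The $V_n$ are then unique.

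If a quantity is, up to $o(1)$, a finite linear combination of the functions $r^j\log^lr$
as $r\to0$ or as $r\to\infty$, its \emph{finite part\/} $\fp$ is the constant term of that combination.
For a term $f$, the distribution $\Pf f$ is defined by
$\langle\Pf f,\varphi\rangle=\fp_{r\to0}\int_{|y|>r}f\varphi$.
If $W$ has an expansion of order $\sigma$, we set, for $|\gamma|<\sigma-d$ and $m<\sigma$,
\begin{equation}
\label{sharp}
M_\gamma=\fp_{r\to\infty}\int_{|y|<r}y^\gamma W(y)\,dy,
\qquad
W_m^\sharp=\Pf W_m+\sum_{|\gamma|=m-d}\frac{(-1)^{|\gamma|}}{\gamma!}M_\gamma\,\partial^\gamma\delta.
\end{equation}
For $m<d$ we simply have $W_m^\sharp=W_m$.
The distribution $\P\dv W_m^\sharp$ is defined by duality; this makes sense because
$\nabla\P\varphi\in C^\infty\cap L^1$ for every test function $\varphi$.

Here is the result that we improve. We use the notations
$$
A=\int_{\S^1}a\otimes a\quad(d=2),\qquad\qquad b=\Delta a-\P\dv(a\otimes a)\quad(d\ge3).
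$$

\begin{theorem}[see \cite{Bra}]
\label{thB}
Let $a$ be a small smooth datum and $U$ the solution of \cite{CMP,CP}.
If $d=2$, then $U=a-\log|x|\,\FF:A+\O(|x|^{-3})$.
If $d=3$, then $U=a+b-\FF:B+\O(|x|^{-5}\log|x|)$ for a constant matrix $B$.
If $d\ge4$, then $U=a+b+\O(|x|^{-5}\log|x|)$.
\end{theorem}

\subsection{Main results}

\begin{theorem}
\label{thmain}
Let $d\ge2$, let $U$ be any profile, and let $a$ be its datum. Let $s>0$, $s\notin\N$. Then
$$
\hbox{$U$ has an expansion of order $1+s$}\quad\iff\quad a\in C^s(\S).
$$
In this case $U-e^\Delta a$ and $W=U\otimes U$ have expansions of order $2+s$, and
$W_m=\sum_{i+j=m}U_i\otimes U_j$.
The terms of $U$ are $U_1=a$, $U_2=0$ and, for $3\le n<1+s$, the solutions of
\begin{equation}
\label{rec}
-\tfrac12(1+x\cdot\nabla)U_n=\Delta U_{n-2}-\P\dv W^\sharp_{n-1}\qquad\hbox{in $\R^d\setminus\{0\}$}.
\end{equation}
If $a$ is smooth, then all the $U_n$ are smooth outside the origin, and the asymptotic series
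$U\sim\sum_{n\ge1}U_n$ can be differentiated term by term any number of times.
\end{theorem}

The operator $-\frac12(1+x\cdot\nabla)$ acts on $|x|^{-n}q(\log|x|)$ by replacing the polynomial $q$
with $\frac12((n-1)q-q')$.
For $n\ge2$ it is therefore invertible on terms of order $n$. It preserves their degree and multiplies
their leading coefficient by $(n-1)/2$.
So \eqref{rec} computes $U_n$ from $a$ and from the moments $M_\gamma$ of $U\otimes U$
with $|\gamma|\le n-1-d$. In particular $U_1,\dots,U_d$ depend only on $a$.

To describe the logarithms, let
$$
\nu(n)=\max\Bigl\{0,\Bigl\lfloor\frac{n-d+1}2\Bigr\rfloor\Bigr\}\quad\hbox{for odd $n$},
\qquad
\nu(n)=\Bigl\lfloor\frac{n-d-1}2\Bigr\rfloor\quad\hbox{for even $n>d$}.
$$

\begin{theorem}
\label{thlog}
Let $d\ge2$.
\begin{itemize}
\item[(i)] For every profile with smooth datum, $U_n=0$ if $n\le d$ is even, and $\deg U_n\le\nu(n)$ for all other $n$.
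For $n>d$, the coefficient $Z_n(x)$ of $\log^{\nu(n)}|x|$ in $U_n$ is the gradient of a homogeneous harmonic function.
\item[(ii)] These bounds are optimal, simultaneously for all $n$.
There is a smooth datum $a$ such that, for all small $\epsilon>0$, the datum $\epsilon a$ has a profile
with $Z_n\ne0$ for every $n>d$.
\item[(iii)] For each odd $n>d$, $Z_n$ depends only on the datum, and it is nonzero for an open and dense set of smooth data.
\end{itemize}
\end{theorem}

At the lowest orders we obtain the following formulae.

\begin{corollary}
\label{cor}
Let $U$ be any profile with smooth datum $a$. As $|x|\to\infty$:
\begin{itemize}
\item If $d=2$,
$$
U=a+\Delta a-\P\dv\Pf(a\otimes a)-\FF:\bigl(M_0+\tfrac12A\bigr)
+\tfrac23\sum_k\partial_k\FF:M_{e_k}+\O\bigl(|x|^{-5}\log^2|x|\bigr).
$$
Here $\P\dv\Pf(a\otimes a)-\log|x|\,\FF:A$ is homogeneous of degree $-3$.
\item If $d=3$,
$$
U=a+b-\tfrac23\,\FF:\!\int_{\R^3}(U\otimes U-a\otimes a)
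+\log|x|\sum_k\partial_k\FF:\!\int_{\S^2}\omega_k\,a\otimes b+\O(|x|^{-5}).
$$
\item If $d=4$,
$$
U=a+b-\log|x|\,\FF:\!\int_{\S^3}a\otimes b+\O(|x|^{-5}).
$$
\item If $d\ge5$,
$$
U=a+b+\tfrac12\bigl(\Delta b-\P\dv(a\otimes b+b\otimes a)\bigr)+\mathcal R,
$$
where $\mathcal R$ is $\O(|x|^{-6})$ for $d=5$, $\O(|x|^{-7}\log|x|)$ for $d=6$, and $\O(|x|^{-7})$ for $d\ge7$.
\end{itemize}
\end{corollary}

Thus Theorem~\ref{thB} holds for solutions of any size, and one can take $B=\frac23\int(U\otimes U-a\otimes a)$.
By Theorem~\ref{thlog}, the logarithm in its remainder can be dropped when $d\ge5$,
and cannot be dropped when $d=3$ or $4$.

A large datum may have several profiles; see the discussions in \cite{JS,AGKR}.
For $d=3$, upper bounds on the separation of two solutions are given in \cite{BP1,BP2}.
Our last result identifies the leading term of the difference.

\begin{theorem}
\label{thtwo}
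Let $U$ and $U'$ be two profiles with the same smooth datum. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a nonzero homogeneous harmonic polynomial $H$, of degree $\ell\ge2$, such that
$$
U(x)-U'(x)=\nabla\frac{H(x)}{|x|^{2\ell+d-2}}+\O(|x|^{-d-\ell}),\qquad\hbox{as $|x|\to\infty$}.
$$
\item[(b)] The expansions of $U$ and $U'$ coincide, and $|U(x)-U'(x)|\le C\langle x\rangle^Ke^{-|x|^2/4}$
for some constants $C$ and $K$.
\end{itemize}
\end{theorem}

We do not know whether (b) can occur with $U\ne U'$.
We do not treat integer values of $s$ in Theorem~\ref{thmain}, nor the convergence of $\sum U_n$.

\subsection{Main methods}

As in \cite{Bra}, we work with the integral equation and with the splitting of the Oseen kernel
into a homogeneous part and a Gaussian part. We do not iterate the Duhamel formula.
Instead we introduce classes $\A_\sigma$ of functions having an expansion of order $\sigma$, in which each
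additional order of decay costs one angular derivative.
The linear operator in Duhamel's formula preserves $\A_\sigma$, while the product of two velocity fields gains one order.
This gain replaces smallness. No derivative of a remainder has to be estimated.

The nonlocal contribution is computed with a finite-order version of the moment asymptotic expansion
of Estrada and Kanwal \cite{EK}.
The logarithms come from the failure of $\Pf$ to commute with dilations.
To prove that they are present, we use axisymmetric data, for which the leading coefficients become
products of explicit scalar factors.
Theorem~\ref{thtwo} combines weighted energy estimates with the classical Carleman inequality for the Laplacian.

Section~\ref{secdecay} establishes the pointwise decay of profiles.
Section~\ref{secmom} is devoted to moments and to the heat equation.
Theorem~\ref{thmain} is proved in Section~\ref{secbil}, Theorem~\ref{thlog} and Corollary~\ref{cor}
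in Sections~\ref{seclog} and~\ref{secopt}, and Theorem~\ref{thtwo} in Section~\ref{sectwo}.

\section{The Oseen kernel and the decay of profiles}
\label{secdecay}

Let $F(x,t)$ be the kernel of $e^{t\Delta}\P\dv$. It is smooth for $t>0$, and $F(x,t)=t^{-(d+1)/2}F(x/\sqrt t,1)$.
By \cite[Proposition~1]{Bra},
\begin{equation}
\label{kernel}
|F(x,t)|\le C(\sqrt t+|x|)^{-d-1},\qquad |F(x,t)-\FF(x)|\le C|x|^{-d-1}e^{-c|x|^2/t}.
\end{equation}
For a matrix field $W$ we put
$$
w(y,\tau)=\tau^{-1}W(y/\sqrt\tau),\qquad \L(W)=\int_0^1F(1-\tau)*w(\tau)\,d\tau.
$$

\begin{lemma}
\label{lemL}
The operator $\L$ is bounded from $L^r$ to $L^q$ if $1\le r<\infty$ and $0\le\frac1r-\frac1q<\frac1d$.
It maps $L^r$ into $C_0(\R^d)$ if $d<r<\infty$.
It is bounded on $L^\infty_\vartheta$ if $0<\vartheta<d$.
\end{lemma}

\begin{pf}
By Young's inequality,
$$
\|F(1-\tau)*w(\tau)\|_q\le C(1-\tau)^{-\frac12-\frac d2(\frac1r-\frac1q)}\,\tau^{-1+\frac d{2r}}\|W\|_r,
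$$
and the right-hand side is integrable in $\tau$.
For $d<r<\infty$ the integral converges in $C_0$.
Now let $\|W\|_{L^\infty_\vartheta}\le1$.
For $\tau\le\frac12$ we use $|F(x,1-\tau)|\le C\langle x\rangle^{-d-1}$ and $|w|\le\tau^{\vartheta/2-1}|y|^{-\vartheta}$.
For $\tau\ge\frac12$ we use $|w|\le C\langle y\rangle^{-\vartheta}$ and \eqref{kernel}.
In both cases, splitting the convolution at $|x-y|=|x|/2$ gives
$|F(1-\tau)*w(\tau)|\le C(1-\tau)^{-1/2}\tau^{\vartheta/2-1}\langle x\rangle^{-\vartheta}$.
\end{pf}

\begin{proposition}
\label{propdecay}
Every profile $U$ has a datum $a$, and
\begin{equation}
\label{mild}
U=e^\Delta a-\L(U\otimes U).
\end{equation}
Moreover $U$ and $e^\Delta a$ belong to $C_0(\R^d)$, and all the derivatives of $U$ are bounded.
If $a$ is bounded on $\S$, then $U\in L^\infty_1$.
\end{proposition}

\begin{pf}
Let $Y=W^{-2,p}+W^{-1,p/2}$.
The distribution $\partial_tu-\Delta u+\P\dv(u\otimes u)$ is divergence-free and curl-free.
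After integration against a test function of $t>0$, it is a harmonic element of $Y$, hence zero.
The norms $\|u(t)\|_p=Ct^{-\frac12+\frac d{2p}}$ and $\|u\otimes u(t)\|_{p/2}=Ct^{-1+\frac dp}$ are integrable near $t=0$.
Therefore $u(t)$ has a limit $a$ in $Y$ as $t\to0$. This limit is divergence-free and homogeneous of degree $-1$.
Duhamel's formula on $[t_0,1]$, with $t_0\to0$, gives \eqref{mild}.

By \eqref{mild} and Lemma~\ref{lemL}, $e^\Delta a\in L^p$.
By scaling $e^{\Delta/2}a\in L^p$, so that $e^\Delta a\in L^p\cap C_0$.
If $U\in L^q$ with $p\le q<\infty$, then \eqref{mild} gives $U\in L^{\tilde q}$
for all $\tilde q\ge q$ with $\frac1{\tilde q}>\frac2q-\frac1d$.
Since $p>d$, after finitely many steps we reach a finite $q>2d$, and then $U\in C_0$.
Duhamel's formula on $[\frac12,1]$ and self-similarity show that each global H\"older bound on $U$
improves by half a derivative. So all the derivatives of $U$ are bounded.

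If $a$ is bounded on $\S$, then $e^\Delta a\in L^\infty_1$.
Let $TV=\L(\mathbf 1_{|x|>R}\,U\otimes V)$.
As $U\in C_0$, Lemma~\ref{lemL} shows that for large $R$ the norm of $T$ is at most $\frac12$
both on $L^p$ and on $L^\infty_1$. We have
$$
(I+T)U=e^\Delta a-\L(\mathbf 1_{|x|\le R}\,U\otimes U)\in L^\infty_1\subset L^p.
$$
The Neumann series for $U$ thus converges in both spaces, and $U\in L^\infty_1$.
\end{pf}

\section{Far-field asymptotics of moments and of the heat equation}
\label{secmom}

\begin{lemma}
\label{lemmom}
Let $W$ have an expansion of order $\sigma$, and let $N$ be the least nonnegative integer larger than $\sigma-d$.
For $\varphi\in C^\infty\cap L^1$ and $\lambda\ge1$,
\begin{equation}
\label{moment}
\Bigl|\int W(\lambda y)\varphi(y)\,dy-\sum_{m<\sigma}\bigl\langle W_m^\sharp(\lambda\,\cdot),\varphi\bigr\rangle\Bigr|
\le C\lambda^{-\sigma}\bigl(\|\varphi\|_1+\|\varphi\|_{C^N(|y|\le1)}\bigr).
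\end{equation}
Moreover, if $f=|y|^{-m}g(y/|y|)\log^l|y|$, then for all $\lambda>0$
\begin{equation}
\label{anomaly}
(\Pf f)(\lambda\,\cdot)=\Pf\bigl(f(\lambda\,\cdot)\bigr)
+\lambda^{-m}\frac{\log^{l+1}\lambda}{l+1}\sum_{|\gamma|=m-d}\frac{(-1)^{|\gamma|}}{\gamma!}
\Bigl(\int_\S\omega^\gamma g\Bigr)\partial^\gamma\delta.
\end{equation}
In particular, $\lambda^mW_m^\sharp(\lambda\,\cdot)$ is a polynomial in $\log\lambda$ whose coefficients are distributions.
\end{lemma}

\begin{pf}
Write $G=W-\sum_{m<\sigma}\Pf W_m=G_1+G_2$, where $G_2=W-\mathbf 1_{|y|>1}\sum_{m<\sigma}W_m$.
Then $G_2\in L^\infty_\sigma$, and $G_1$ is a distribution of order at most $N$ supported in the closed unit ball.
For all integers $j$ and $l\ge0$, the finite parts of $\int_0^1r^j\log^lr\,dr$ and $\int_1^\infty r^j\log^lr\,dr$
add up to zero. Hence $\langle G,y^\gamma\rangle=M_\gamma$ for $|\gamma|<N$.

Let $\psi$ be $\varphi$ minus its Taylor polynomial of degree $N-1$ at the origin ($\psi=\varphi$ if $N=0$).
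In $\langle G(\lambda\,\cdot),\varphi\rangle=\lambda^{-d}\langle G,\varphi(\cdot/\lambda)\rangle$,
the Taylor polynomial produces exactly the Dirac terms in \eqref{sharp}.
The left-hand side of \eqref{moment} is therefore $\lambda^{-d}|\langle G,\psi(\cdot/\lambda)\rangle|$. Now
$$
|\langle G_1,\psi(\cdot/\lambda)\rangle|\le C\lambda^{-N}\|\varphi\|_{C^N(|y|\le1)},
\qquad
|\langle G_2,\psi(\cdot/\lambda)\rangle|\le C\lambda^{d-\sigma}\int|z|^{-\sigma}|\psi(z)|\,dz.
$$
The last integral converges at the origin because $N>\sigma-d$.
It converges at infinity because $\varphi\in L^1$ and, if $N\ge1$, $N-1<\sigma-d$.
This proves \eqref{moment}.

The difference $(\Pf f)(\lambda\,\cdot)-\Pf(f(\lambda\,\cdot))$, tested against $\varphi$, equals
$$
\lambda^{-d}\fp_{r\to0}\int_r^{\lambda r}\!\!\int_\S f(\rho\omega)\,\varphi(\rho\omega/\lambda)\,\rho^{d-1}\,d\omega\,d\rho.
$$
Expand $\varphi$ at the origin. Only the monomials of degree $m-d$ contribute to the finite part, and
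$\fp\int_r^{\lambda r}\rho^{-1}\log^l\rho\,d\rho=\frac1{l+1}\log^{l+1}\lambda$. This gives \eqref{anomaly}.
\end{pf}

We denote by $\A_\sigma$ the set of functions $V$ with an expansion of order $\sigma$ whose coefficients
$V_{n,l}$ satisfy, for some $\varepsilon>0$,
$$
V_{n,0}\in C^{\sigma-n}(\S),\qquad V_{n,l}\in C^{\sigma-n+\varepsilon}(\S)\quad\hbox{for $l\ge1$}.
$$
These classes decrease as $\sigma$ increases.
We always take $\varepsilon$ so small that $[\sigma,\sigma+\varepsilon]$ contains no integer.

It is convenient to view expansions as small-time asymptotics. Let $v(x,t)=t^{-1/2}V(x/\sqrt t)$.
Then $V$ has an expansion of order $\sigma$ if and only if
\begin{equation}
\label{smalltime}
v(x,t)=\sum_{1\le n<\sigma}t^{(n-1)/2}\sum_lg_{n,l}(x)\log^lt+\O(t^{(\sigma-1)/2}),\qquad t\to0,
\end{equation}
uniformly on $\S$, with bounded $g_{n,l}$. By scaling, \eqref{smalltime} then holds on every compact annulus.
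On $\S$ we have $g_{n,l}=(-\frac12)^lV_{n,l}$.

We also need a standard fact on the H\"older--Zygmund spaces $B^r_{\infty,\infty}$.
If $g\in B^r_{\infty,\infty}$, with $r>-1$ not an integer, then
\begin{equation}
\label{taylor}
\Bigl\|e^{t\Delta}g-\sum_{0\le2j<r}\frac{t^j}{j!}\Delta^jg\Bigr\|_\infty\le Ct^{r/2},\qquad0<t\le1.
\end{equation}
Indeed, $\|\Delta^Je^{t\Delta}g\|_\infty\le Ct^{r/2-J}$ for the least $J\ge0$ with $2J>r$, and one applies Taylor's formula in $t$.
From now on, $\eta$ is a smooth function supported in $\{\frac14<|y|<4\}$ and equal to $1$ on $\{\frac12\le|y|\le2\}$.

\begin{lemma}
\label{lemheat}
Let $a$ be a homogeneous distribution of degree $-1$, and $s>0$, $s\notin\N$.
\begin{itemize}
\item[(i)] If $a\in C^s(\S)$, then $e^\Delta a\in\A_{1+s}$. Its terms are the functions $\Delta^ja/j!$, of order $2j+1$.
\item[(ii)] If $e^\Delta a$ is bounded and has an expansion of order $1+s$, then $a\in C^s(\S)$.
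\end{itemize}
\end{lemma}

\begin{pf}
(i) Apply \eqref{taylor} to $\eta a$. On $\S$, the function $e^{t\Delta}((1-\eta)a)$ is $\O(e^{-c/t})$.

(ii) The function $v(t)=e^{t\Delta}a$ satisfies \eqref{smalltime} on $\{\frac14\le|x|\le4\}$, with $\sigma=1+s$ and $l\le L$, say.
Let $Df(t)=f(2t)$ and $\mathcal D=\prod_{1\le n<1+s}(D-2^{(n-1)/2})^{L+1}$.
This operator annihilates the sum in \eqref{smalltime}.
Hence $|\mathcal Dv(t)|\le Ct^{s/2}$ on that annulus for small $t$, and $|\mathcal Dv(t)|\le Ct^{-1/2}$ everywhere.

On the other hand, $\mathcal Dv(t)=m(-t\Delta)a$, where $m(r)=\sum_{j\ge0}c_je^{-2^jr}$ is a finite sum with $c_0\ne0$.
So $m(r)\ne0$ for $r$ larger than some $r_0$.
Choose a Littlewood--Paley decomposition $\Delta_j=\chi(2^{-j}\nabla/i)$ with $\chi\in C_0^\infty(\{|\xi|^2>r_0\})$.
Then $\Delta_ja$ is the convolution of $\mathcal Dv(4^{-j})$ with $2^{jd}\psi(2^j\cdot)$, where
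$\widehat\psi=\chi(\xi)/m(|\xi|^2)$. Since $\psi$ is a Schwartz function, for all $k$ and all large $j$ we obtain
$$
|\nabla^k\Delta_ja|\le C_k2^{j(k-s)}\qquad\hbox{on $\{\tfrac12\le|x|\le2\}$}.
$$
The low-frequency part of $a$ is smooth. Summing over $j$, we find that $a$ is $C^s$ on this annulus.
\end{pf}

\section{Fine asymptotics of the bilinear term}
\label{secbil}

\begin{lemma}
\label{lemprod}
Let $V,V'\in\A_\sigma$, and suppose that $V_1$ and $V_1'$ are homogeneous.
Then $W=V\otimes V'$ belongs to $\A_{\sigma+1}$, and $W_m=\sum_{i+j=m}V_i\otimes V_j'$. In particular $W_1=0$.
\end{lemma}

\begin{pf}
Both factors are $\O(|x|^{-1})$, so a product containing a remainder is $\O(|x|^{-\sigma-1})$.
The same is true of $V_i\otimes V_j'$ when $i+j>\sigma+1$.
Let $i+j=m<\sigma+1$. Since $i,j\le m-1$, the coefficients of $V_i\otimes V_j'$ are in $C^{\sigma+1-m}$.
Consider a product $V_{i,l}\otimes V'_{j,l'}$ with $l\ge1$; the case $l'\ge1$ is symmetric.
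Then $i\ge2$ and $j\le m-2$. Both factors are therefore in $C^{\sigma+1-m+\varepsilon}$.
\end{pf}

\begin{proposition}
\label{propL}
Let $\sigma>2$, $\sigma\notin\N$, and let $W\in\A_\sigma$ be a matrix field with $W_1=0$.
Then $V=\L(W)\in\A_\sigma$, $V_1=V_2=0$, and for $3\le n<\sigma$
\begin{equation}
\label{recL}
-\tfrac12(1+x\cdot\nabla)V_n=\Delta V_{n-2}+\P\dv W^\sharp_{n-1}\qquad\hbox{in $\R^d\setminus\{0\}$}.
\end{equation}
\end{proposition}

\begin{pf}
The function $V$ is bounded by Lemma~\ref{lemL}. By scaling,
$v(t)=\int_0^tF(t-\tau)*w(\tau)\,d\tau$.
We prove \eqref{smalltime} on $\S$ by splitting $w=\eta w+(1-\eta)w$.

\smallskip
\emph{The local part.} For small $\tau$,
$$
\eta(y)w(y,\tau)=\sum_{2\le m<\sigma}\sum_l\tau^{m/2-1}(\log\tau)^lf_{m,l}(y)+\O(\tau^{\sigma/2-1}).
$$
The $f_{m,l}$ have compact support and belong to $C^\rho$, where $\rho=\sigma-m$ if $l=0$, and
$\rho=\sigma-m+\varepsilon$ if $l\ge1$.
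Since $\|F(t)\|_1=Ct^{-1/2}$, the remainder contributes $\O(t^{(\sigma-1)/2})$ to $v$.

The operator $\P\dv$ maps $B^\rho_{\infty,\infty}$ into $B^{\rho-1}_{\infty,\infty}$; its low-frequency part has an integrable kernel by \eqref{kernel}.
By \eqref{taylor}, the contribution of $f_{m,l}$ is
$$
\sum_{0\le2j<\rho-1}\frac{\Delta^j\P\dv f_{m,l}}{j!}\int_0^t(t-\tau)^j\tau^{m/2-1}(\log\tau)^l\,d\tau
+\O\bigl(t^{(m+\rho-1)/2}|\log t|^l\bigr).
$$
The error is $\O(t^{(\sigma-1)/2})$. This is where $\varepsilon$ is needed.
Put $n=m+2j+1$, so that the sum runs over $n<\sigma$.
The integral is $t^{(n-1)/2}$ times a polynomial of degree $l$ in $\log t$.
Its coefficient belongs to $C^{\sigma-n}$, and to $C^{\sigma-n+\varepsilon}$ if $l\ge1$.
These are the regularities required in $\A_\sigma$.

\smallskip
\emph{The nonlocal part.} If $x$ is close to $\S$ and $\eta(y)\ne1$, then $|x-y|\ge c\langle y\rangle$.
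Also $|w(y,\tau)|\le C\tau^{-1/2}|y|^{-1}$.
By \eqref{kernel}, replacing $F$ with $\FF$ causes an error $\O(e^{-c/t})$. We are left with
$$
\int_0^t\!\!\int\varphi_x(y):w(y,\tau)\,dy\,d\tau,\qquad\varphi_x(y)=(1-\eta(y))\FF(x-y).
$$
The functions $\varphi_x$ and their $x$-derivatives are bounded in $L^1\cap C^N$.
By Lemma~\ref{lemmom} with $\lambda=\tau^{-1/2}$, this expression equals
$\sum_{2\le m<\sigma}t^{m/2}q_m(x,\log t)+\O(t^{\sigma/2})$.
The $q_m$ are polynomials in $\log t$ with coefficients smooth in $x$.
They give terms of order $n=m+1$, which join the remainder when $m+1>\sigma$.

Thus $V\in\A_\sigma$, and only orders $n\ge3$ occur.

\smallskip
\emph{The recursion.} For a vector field $\varphi\in C_0^\infty(\R^d\setminus\{0\})$,
$$
\langle v(t),\varphi\rangle=\int_0^t\bigl(\langle v(\tau),\Delta\varphi\rangle-\langle w(\tau),\nabla\P\varphi\rangle\bigr)\,d\tau.
$$
Insert \eqref{smalltime}, and apply Lemma~\ref{lemmom} to $\nabla\P\varphi$.
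Write $v_n(t)=t^{-1/2}V_n(\cdot/\sqrt t)$ and $w_m^\sharp(t)=t^{-1}W_m^\sharp(\cdot/\sqrt t)$.
Comparing the terms $t^{(n-1)/2}\log^lt$ for $n<\sigma$, we get
$$
v_n(t)=\int_0^t\bigl(\Delta v_{n-2}+\P\dv w^\sharp_{n-1}\bigr)\,d\tau\qquad\hbox{in $\R^d\setminus\{0\}$}.
$$
This identity extends to all $t>0$ by its form. Its derivative at $t=1$ is \eqref{recL}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thmain}]
Let $a\in C^s(\S)$. By Proposition~\ref{propdecay}, $U\in L^\infty_1$.
So $\L(U\otimes U)\in L^\infty_{3/2}$ by Lemma~\ref{lemL}.
By \eqref{mild} and Lemma~\ref{lemheat}(i), $U\in\A_\sigma$ for $\sigma=\min\{\frac32,1+s\}$, and $U_1=a$.

Whenever $U\in\A_\sigma$, Lemma~\ref{lemprod} and Proposition~\ref{propL} show that $U\otimes U$ and
$\L(U\otimes U)$ belong to $\A_{\sigma+1}$. Then $U\in\A_{\min\{\sigma+1,1+s\}}$.
After finitely many steps $U\in\A_{1+s}$. One more step gives that $U\otimes U$ and $U-e^\Delta a$ belong to $\A_{2+s}$.
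The terms $\Delta^ja/j!$ of $e^\Delta a$ satisfy \eqref{recL} with $W=0$. Subtracting, we obtain \eqref{rec}.

Conversely, let $U$ have an expansion of order $1+s$. Then $U\otimes U$, and hence $\L(U\otimes U)$, belongs to $L^\infty_{3/2}$.
By \eqref{mild} and Lemma~\ref{lemheat}(ii), $a\in C^{s'}(\S)$ with $s'=\min\{s,\frac12\}$.
Whenever $a\in C^{s'}(\S)$, the first part shows that $U-e^\Delta a$ has an expansion of order $2+s'$.
Then $e^\Delta a$ has an expansion of order $1+\min\{s,s'+1\}$, and $a\in C^{\min\{s,s'+1\}}(\S)$.
After finitely many steps $a\in C^s(\S)$.

If $a$ is smooth, then $U\in\A_\sigma$ for every $\sigma$, so the $U_n$ are smooth.
For $|x|\ge1$, the remainder $U-\sum_{n\le N}U_n$ is $\O(|x|^{-N})$ and has bounded derivatives of all orders.
By interpolation on unit balls, each of its derivatives is $\O(|x|^{-N/2})$.
Since $N$ is arbitrary, the series can be differentiated term by term.
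\end{pf}

\section{The logarithmic terms}
\label{seclog}

For $\ell\ge2$, let $H$ run through a real $L^2(\S)$-orthonormal basis of the homogeneous harmonic polynomials of degree $\ell$.
The part of degree $\ell$ in the Taylor expansion of $y\mapsto E(x-y)$ at the origin is
$(2\ell+d-2)^{-1}\sum_HH(x)H(y)|x|^{2-d-2\ell}$. Hence, for a matrix field $Y$,
\begin{equation}
\label{Pi}
\Pi_\ell(Y):=\sum_{|\gamma|=\ell-2}\frac{(-1)^\ell}{\gamma!}\,\partial^\gamma\FF:\!\int_\S\omega^\gamma Y
=\frac1{2\ell+d-2}\sum_H\Bigl(\int_\S\nabla^2H:Y\Bigr)\nabla\frac{H(x)}{|x|^{2\ell+d-2}}.
\end{equation}
We define $\widetilde\Pi_\ell(W)$ by the same formulae, with $\fp\int_{\R^d}$ in place of $\int_\S$.
Both fields are homogeneous of degree $-n$, where
$$
n=\ell+d-1.
$$
This relation between $n$ and $\ell$ is kept from now on.
By \eqref{sharp}, for $n>d$ and outside the origin,
\begin{equation}
\label{split}
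\P\dv W^\sharp_{n-1}=\P\dv\Pf W_{n-1}+\widetilde\Pi_\ell(W).
\end{equation}

\begin{lemma}
\label{lemlog}
Let $f$ be a smooth matrix-valued term of order $n-1\ge2$ and of degree at most $l$.
Let $Y$ be the coefficient of $\log^l|x|$ in $f$.
Then, outside the origin, $\P\dv\Pf f$ is a term of order $n$.
If $n\le d$, its degree is at most $l$.
If $n>d$, its degree is at most $l+1$, and the coefficient of $\log^{l+1}|x|$ is $\Pi_\ell(Y)/(l+1)$.
\end{lemma}

\begin{pf}
The distribution $\Phi=\P\dv\Pf f$ is smooth outside the origin, and
$\Phi(\lambda\,\cdot)=\lambda^{-1}\P\dv[(\Pf f)(\lambda\,\cdot)]$.
Insert \eqref{anomaly} and evaluate on $\S$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thlog}(i)]
Let $n_o$ and $n_e$ be the odd and the even element of $\{d+1,d+2\}$.
We have $\nu(n)=0$ for odd $n\le d$, $\nu(n_o)=1$, $\nu(n_e)=0$, and $\nu(n+2)=\nu(n)+1$ for $n>d$.
We argue by induction on $n$, starting from $U_1=a$ and $U_2=0$.

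If $n\le n_e$ is even, each product in $W_{n-1}$ contains a term of even order at most $d$.
So $W_{n-1}=0$, and also $U_{n-2}=0$. By \eqref{rec} and \eqref{split}, $U_n=0$ if $n\le d$, and
\begin{equation}
\label{Ze}
Z_n=U_n=-\frac2{n-1}\,\widetilde\Pi_\ell(W)\qquad\hbox{for $n=n_e$}.
\end{equation}
If $n\le n_o$ is odd, then $U_{n-2}$ and $W_{n-1}$ contain no logarithm.
By Lemma~\ref{lemlog}, neither does $U_n$ if $n\le d$. For $n=n_o$ we get $\deg U_n\le1$ and
\begin{equation}
\label{Zo}
Z_n=-\frac2{n-1}\,\Pi_\ell(W_{n-1})\qquad\hbox{for $n=n_o$}.
\end{equation}

Now let $n\ge d+3$, and consider a nonzero product $U_i\otimes U_j$ with $i+j=n-1$.
Up to exchanging $i$ and $j$, there are three cases.
\begin{itemize}
\item $i$ and $j$ are odd and at most $d$. Then $\nu(i)+\nu(j)=0<\nu(n-2)$.
\item $i$ and $j$ are even. Then $\nu(i)+\nu(j)\le\frac{n-3}2-d<\frac{n-2-d}2\le\nu(n-2)$.
\item $i$ is odd and $j>d$. Then $\nu(n-2)=\nu(j)+\frac{i-1}2$.
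Moreover $\nu(i)\le\frac{i-1}2$, with equality only if $i=1$ or $d=2$.
\end{itemize}
So $\deg W_{n-1}\le\nu(n-2)=\nu(n)-1$, and Lemma~\ref{lemlog} gives $\deg U_n\le\nu(n)$.
The coefficient of $\log^{\nu(n)-1}|x|$ in $W_{n-1}$ is $a\otimes Z_{n-2}+Z_{n-2}\otimes a$,
plus, when $d=2$, some products $Z_i\otimes Z_j$ with $i,j\ge3$.

These additional products are annihilated by $\Pi_\ell$.
Indeed, identify $\R^2$ with the complex plane. As the gradient of a homogeneous harmonic function, $Z_j$ is a constant multiple of $\bar z^{-j}$.
If $H=\operatorname{Re}(cz^\ell)$, then
$\nabla^2H:Z_i\otimes Z_j=\operatorname{Re}\bigl(c\,\ell(\ell-1)z^{\ell-2}Z_iZ_j\bigr)$.
On the unit circle this has the nonzero frequency $\ell-2+i+j$, so its integral vanishes.
In every dimension we thus obtain
\begin{equation}
\label{Zn}
Z_n=-\frac2{(n-1)\nu(n)}\,\Pi_\ell\bigl(a\otimes Z_{n-2}+Z_{n-2}\otimes a\bigr)\qquad\hbox{for $n\ge d+3$}.
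\end{equation}
By \eqref{Pi}, the fields \eqref{Ze}--\eqref{Zn} are gradients of homogeneous harmonic functions.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor}]
For $d=2$, Lemma~\ref{lemlog} shows that the logarithmic part of $\Phi=\P\dv\Pf(a\otimes a)$ is $\log|x|\,\FF:A$.
Equation \eqref{rec} for $n=3$ reads $U_3+\frac12\FF:A=\Delta a-\Phi-\FF:M_0$.
The term $U_4$ is given by \eqref{Ze}, and $\nu(5)=2$.

For $d\ge3$, \eqref{rec} gives $U_3=b$, so that $W_4=a\otimes b+b\otimes a$.
If $d=3$, then $U_4=-\frac23\FF:M_0$ by \eqref{Ze}.
Here $M_0=\int(U\otimes U-a\otimes a)$, because $\int_{|y|<r}a\otimes a$ is a multiple of $r$.
For $d=3$ and $d=4$, \eqref{Zo} gives $Z_5$; recall that $\FF$ is symmetric.
For $d\ge5$, \eqref{rec} gives $2U_5=\Delta b-\P\dv W_4$.
The bounds on $\mathcal R$ follow from Theorem~\ref{thlog}(i).
\end{pf}

\section{Optimality of the logarithmic powers}
\label{secopt}

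We call a field \emph{axisymmetric\/} if it is equivariant under all the orthogonal maps that fix $e_d$.
Let $H_\ell$ be the unique homogeneous harmonic polynomial of degree $\ell$ that is invariant under these maps
and satisfies $H_\ell(e_d)=1$. Put $\phi_\ell=H_\ell/|x|^{2\ell+d-2}$.

For an axisymmetric profile, only $H_\ell$ contributes to \eqref{Pi}, so $Z_n=c_n\nabla\phi_\ell$.
By \eqref{Ze}--\eqref{Zn}, there are nonzero constants $k_n$, depending only on $n$ and $d$, such that
\begin{equation}
\label{cn}
c_n=k_n\,\mathcal Q_n(U)\quad(n=d+1,\,d+2),\qquad\quad c_n=k_n\,\Lambda_\ell(a)\,c_{n-2}\quad(n\ge d+3).
\end{equation}
Here $\Lambda_\ell(a)=\int_\S a\cdot(\nabla^2H_\ell)\nabla\phi_{\ell-2}$, and
$$
\mathcal Q_n(V)=\int_\S\nabla^2H_\ell:(V\otimes V)_{n-1}\quad(n=n_o),
\qquad
\mathcal Q_n(V)=\fp\int_{\R^d}\nabla^2H_\ell:V\otimes V\quad(n=n_e).
$$
We show that none of these factors vanishes identically.

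\begin{lemma}
\label{lemLambda}
For each $\ell\ge4$ there is a smooth axisymmetric datum with $\Lambda_\ell(a)\ne0$.
\end{lemma}

\begin{pf}
Write $H=H_\ell$, $\phi=\phi_{\ell-2}$ and $X=(\nabla^2H)\nabla\phi$. The field $X$ is homogeneous of degree $1-d$.
Let $\psi_{ij}=|x|^d(\partial_iX_j-\partial_jX_i)$ and $a_i=\sum_j\partial_j\psi_{ij}$.
As $\psi$ is antisymmetric and homogeneous of degree zero, $a$ is a smooth axisymmetric datum.
The divergence of a field that is homogeneous of degree $1-d$ has zero integral over $\S$. Hence
$$
\Lambda_\ell(a)=-\sum_{i,j}\int_\S\psi_{ij}\,\partial_jX_i=\frac12\sum_{i,j}\int_\S\psi_{ij}^2,
$$
and it suffices to check that $\psi\not\equiv0$.

At the point $(\rho,0,\dots,0,1)$, with subscripts denoting derivatives,
$$
\partial_dX_1-\partial_1X_d=H_{1d}(\phi_{dd}-\phi_{11})-\phi_{1d}(H_{dd}-H_{11}).
$$
An axisymmetric harmonic function that equals $f(x_d)$ on the axis has the form
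$f-\frac{\rho^2}{2(d-1)}f''+\O(\rho^4)$ at distance $\rho$ from the axis.
For $H$ we have $f=x_d^\ell$, and for $\phi$ we have $f=x_d^{-m}$, with $m=d+\ell-4>0$.
The expression above therefore equals
$$
-\frac{d\,\rho}{(d-1)^2}\,\ell(\ell-1)\,m(m+1)\,(\ell+m)+\O(\rho^3),
$$
which is nonzero for small $\rho>0$.
\end{pf}

\begin{lemma}
\label{lemQ}
There is a smooth axisymmetric datum such that $\mathcal Q_n(e^\Delta a)\ne0$ for $n=d+1$ and for $n=d+2$.
\end{lemma}

\begin{pf}
Here $\ell\in\{2,3\}$. Let $a$ be a smooth datum, and put
$$
S=\nabla^2H_\ell,\qquad v=e^{t\Delta}a,\qquad\Theta=v\cdot Sv,\qquad\beta=\tfrac{n-3}2.
$$
By Lemma~\ref{lemheat}(i) and scaling, as $R\to\infty$ and locally uniformly in $t>0$,
$$
\int_{|x|<R}\Theta(x,t)\,dx=\sum_{0\le j<\beta}\alpha_j\,t^jR^{2\beta-2j}
+t^\beta\Bigl(\mu+q\log\frac R{\sqrt t}\Bigr)+o(1).
$$
If $n$ is odd, then $\beta$ is an integer and $q=\mathcal Q_n(e^\Delta a)$.
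If $n$ is even, then $q=0$ and $\mu=\mathcal Q_n(e^\Delta a)$.

Take $k=d+1$, so that $k>\beta$. Since $|\nabla^jv|\le C_j(\sqrt t+|x|)^{-1-j}$, the function $\partial_t^k\Theta$ is integrable in $x$.
Differentiate $k$ times in $t$, in the sense of distributions, and let $R\to\infty$.
The terms that are polynomials in $t$ disappear, and we obtain
$$
\int\partial_t^k\Theta\,dx=\partial_t^k\bigl[t^\beta(\mu-\tfrac q2\log t)\bigr].
$$
For either parity of $n$, the right-hand side is a multiple of $\mathcal Q_n(e^\Delta a)$.

For a solution $z$ of the heat equation, $(\partial_t-\Delta)(z\otimes z)=-2\sum_i\partial_iz\otimes\partial_iz$.
We use this $k$ times. As $\Delta S=0$, the Laplacians disappear after integration by parts, and
$$
\int\partial_t^k\Theta\,dx=(-2)^k\sum_z\int z\cdot Sz\,dx,
$$
where $z$ runs through the derivatives $\partial_{i_1}\cdots\partial_{i_k}v$.
It remains to choose $a$ so that this sum is nonzero at $t=1$.

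Let $\theta(\xi)\in[0,\pi]$ be the angle between $\xi$ and $e_d$, and let $e_\theta=|\xi|\nabla\theta$.
Let $\chi\ne0$ be a real, even, smooth function with small support around zero. Define
$$
\widehat a(\xi)=|\xi|^{1-d}g(\theta)\,e_\theta,\qquad g(\theta)=\chi(\theta-\tfrac\pi2)\,e^{i(\theta-\pi/2)}.
$$
Then $\xi\cdot\widehat a=0$ and $\widehat a(-\xi)=\overline{\widehat a(\xi)}$.
So $a$ is a real, smooth, axisymmetric datum.
Each $\widehat z$ has the form $i^kg(\theta)h(\xi)e_\theta$ with $h$ real.
We apply Plancherel's identity, recalling that $\nabla^\ell H_\ell(e,\dots,e)=\ell!\,H_\ell(e)$.
If $\ell=2$, the matrix $S$ is constant, and
$$
\int z\cdot Sz=c\int|g|^2h^2\,H_2(e_\theta)\,d\xi.
$$
If $\ell=3$, the matrix $S$ is linear in $x$, and it acts on $\widehat z$ as a first-order operator.
Only the derivative that falls on $g$ contributes to the real part. Thus
$$
\int z\cdot Sz=c\int\operatorname{Im}(\bar gg')\,h^2\,H_3(e_\theta)\,\frac{d\xi}{|\xi|}.
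$$
In each case $c$ is a nonzero constant independent of $z$.
Now $|g|^2=\operatorname{Im}(\bar gg')=\chi^2(\theta-\frac\pi2)$.
On the support of $g$ the vector $e_\theta$ is close to $-e_d$, so $H_\ell(e_\theta)$ has a constant sign.
Hence the sum over $z$ is nonzero.
\end{pf}

\begin{pf}[End of the proof of Theorem~\ref{thlog}]
The smooth axisymmetric data form a Fr\'echet space.
On it, the maps $\Lambda_\ell$ and $a\mapsto\mathcal Q_n(e^\Delta a)$ are nonzero continuous linear or quadratic forms.
By Baire's theorem, there is a datum $a$ at which none of them vanishes.

Let $\sigma=d+\frac12$. Let $\X$ be the Banach space of the fields $V\in\A_\sigma$ whose terms are all homogeneous, with the norm
$$
\sum_{n\le d}\|V_n\|_{C^{\sigma-n}(\S)}+\Bigl\|V-\mathbf 1_{|x|>1}\sum_{n\le d}V_n\Bigr\|_{L^\infty_\sigma}.
$$
By Lemma~\ref{lemprod} and Proposition~\ref{propL}, the map $(V,V')\mapsto\L(V\otimes V')$ sends $\X\times\X$ into $\X$.
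Indeed, no logarithm is created in \eqref{recL} for $n\le d$, because $W^\sharp_{n-1}=W_{n-1}$ is then homogeneous.
This bilinear map is continuous with values in $L^\infty_1$, by Lemma~\ref{lemL}.
By the closed graph theorem and the uniform boundedness principle, it is continuous with values in $\X$.

For small $\epsilon$, the contraction principle now gives an axisymmetric solution
$U^\epsilon=\epsilon e^\Delta a+\O(\epsilon^2)$ in $\X$ of \eqref{mild} with datum $\epsilon a$.
This solution is a profile.
For $V\in\X$ the field $V\otimes V$ has an expansion of order $d+\frac32$, with bounds controlled by $\|V\|_\X^2$.
So $\mathcal Q_{d+1}$ and $\mathcal Q_{d+2}$ are continuous quadratic forms on $\X$, and
$$
\mathcal Q_n(U^\epsilon)=\epsilon^2\mathcal Q_n(e^\Delta a)+\O(\epsilon^3)\ne0
$$
for small $\epsilon>0$. By \eqref{cn}, $c_n\ne0$ for all $n>d$. This proves (ii).

The field $W_{n_o-1}$ involves only terms $U_j$ with $j\le d$, and these are continuous polynomial functions of $a$.
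By \eqref{Zo} and \eqref{Zn}, so is $Z_n$ for every odd $n>d$.
By (ii), this polynomial is not identically zero on the space of smooth data.
Its zero set is therefore closed and has empty interior. This proves (iii).
\end{pf}

\section{Profiles with the same datum}
\label{sectwo}

We recall a classical Carleman inequality, together with its short proof.

\begin{lemma}
\label{lemcar}
If $Q$ is a Schwartz function and $\kappa\in\frac{d+1}2+\N$, then
$\kappa\,\bigl\||x|^\kappa Q\bigr\|_2\le2\,\bigl\||x|^{\kappa+2}\Delta Q\bigr\|_2$.
\end{lemma}

\begin{pf}
Write $x=e^t\omega$ and $Q=e^{-(\kappa+d/2)t}f(t,\omega)$, so that $\||x|^\kappa Q\|_2=\|f\|_{L^2(\R\times\S)}$.
Expand $f$ in spherical harmonics and take the Fourier transform in $t$.
On harmonics of degree $j$, the operator $|x|^2\Delta$ becomes multiplication by
$(i\xi-\kappa-\frac d2-j)(i\xi-\kappa+\frac d2+j-2)$.
The first factor has modulus at least $\kappa$, and the second at least $\frac12$.
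\end{pf}

\begin{pf}[Proof of Theorem~\ref{thtwo}]
Suppose first that the expansions differ, and let $n$ be the least index with $U_n\ne U'_n$.
Then $n>d$, and the terms of order at most $n$ of $W=U\otimes U$ and $W'=U'\otimes U'$ coincide.
By \eqref{rec} and \eqref{split},
$$
U_n-U_n'=-\frac2{n-1}\widetilde\Pi_\ell(W-W'),\qquad
U_{n+1}-U_{n+1}'=-\frac2n\widetilde\Pi_{\ell+1}(W-W').
$$
Both fields are homogeneous, and (a) follows from \eqref{Pi}.

Suppose now that the expansions coincide. By Theorem~\ref{thmain}, $D=U-U'$ is a Schwartz function, and
$|\nabla^jU|+|\nabla^jU'|\le C\langle x\rangle^{-1-j}$ for $j=0,1$. With $Q=P-P'$ we have
\begin{equation}
\label{diff}
-\Delta D-\tfrac12x\cdot\nabla D-\tfrac12D+U\cdot\nabla D+D\cdot\nabla U'+\nabla Q=0,\qquad\dv D=0.
\end{equation}
So $\nabla Q$ is a Schwartz function. Since $d\ge2$, so is $Q$ after subtracting a constant.
Taking the divergence of \eqref{diff} gives $|\Delta Q|\le C\langle x\rangle^{-2}|\nabla D|$.

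For $\kappa\in\frac{d+1}2+\N$ with $\kappa\ge2$, put
$$
I_\kappa=\int|x|^{2\kappa}|D|^2,\qquad J_\kappa=\int|x|^{2\kappa}|\nabla D|^2.
$$
Below, the constants do not depend on $\kappa$.
Lemma~\ref{lemcar} yields $\kappa\||x|^\kappa Q\|_2\le CJ_\kappa^{1/2}$.
Multiply \eqref{diff} by $|x|^{2\kappa}D$ and integrate by parts. As $x\cdot U$ and $|x|^2\nabla U'$ are bounded, we get
$$
J_\kappa+\frac{2\kappa+d-2}4I_\kappa
\le\kappa(2\kappa+d-2)I_{\kappa-1}+C\kappa I_{\kappa-1}+2\kappa\,\bigl\||x|^\kappa Q\bigr\|_2\,I_{\kappa-1}^{1/2}.
$$
The last term is at most $J_\kappa/\kappa+C\kappa I_{\kappa-1}$. Therefore
\begin{equation}
\label{energy}
\Bigl(1-\frac1\kappa\Bigr)J_\kappa+\frac\kappa2I_\kappa\le(2\kappa^2+C\kappa)I_{\kappa-1}.
\end{equation}
Hardy's inequality gives $J_\kappa\ge(\kappa+\frac d2-1)^2I_{\kappa-1}\ge\kappa^2I_{\kappa-1}$.
Inserting this in \eqref{energy}, we find $I_\kappa\le2(\kappa+C)I_{\kappa-1}$.
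Inequality \eqref{energy} also gives $\||x|^\kappa Q\|_2^2\le CJ_\kappa/\kappa^2\le CI_{\kappa-1}$.
By induction on $\kappa$, for some $K$,
$$
\int|x|^{2\kappa}\bigl(|D|^2+Q^2\bigr)\le C\,2^\kappa\,\Gamma(\kappa+K).
$$
For large $R$, choose $\kappa\in[R^2/2,R^2/2+1)$. Stirling's formula gives
$$
\int_{|x|>R}\bigl(|D|^2+Q^2\bigr)\le CR^{2K}e^{-R^2/2}.
$$

Finally, for large $|x|$, rescale the ball of center $x$ and radius $1/|x|$ to the unit ball.
Then \eqref{diff} becomes a Stokes system whose lower-order coefficients are bounded independently of $x$.
The interior estimates for this system bound $|D(x)|$ by a fixed power of $|x|$ times the $L^2$-norms of $D$ and $Q$ on that ball.
Taking $R=|x|-1/|x|$, so that $R^2\ge|x|^2-2$, we obtain (b).
\end{pf}

\end{document}
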